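\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sJ}{\mathsf{J}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Path-sums of linear size for spin systems driven by time-varying Hamiltonians: solution for the dipolar Hamiltonian at high temperature and applications to NMR}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The path-sum method solves any finite driven quantum system with a continued fraction of finite depth. For $N$ interacting spins this fraction is exponentially large, and Giscard and Bonhomme could treat the dipolar Hamiltonian of Nuclear Magnetic Resonance (NMR) only for states with a few flipped spins. We remove the exponential for the high-temperature states met in experiments. At any fixed time and to accuracy $\eps$, the whole density operator of a three-dimensional dipolar solid is given by a path-sum of depth $O(\log(1/\eps))$ on a graph with $N\eps^{-O(1)}$ vertices. For a local initial polarisation the size of the graph does not depend on $N$. A deterministic algorithm finds the graph and the solution at essentially the same cost. This holds under magic angle spinning and arbitrary radio-frequency fields, with no relaxation, and although the couplings are not absolutely summable. With any nonzero isotropic relaxation rate it holds uniformly in time. The proof shows that the product-operator coefficients of the state remain summable to a power $p<2$, uniformly in $N$. Within the class of Hamiltonians covered, we prove that the degree of the polynomial in $1/\eps$ has the optimal dependence on the relaxation rate and must grow exponentially with time.
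\end{abstract}

\maketitle

\section{Introduction}
At ordinary temperatures, the state of an NMR sample differs from the maximally mixed state by a small traceless operator $\rho$. Its evolution is governed by $(\hbar=1)$
\begin{equation}\label{Master}
\frac{d\rho}{dt}=-i\,[\mathsf{H}(t),\rho]-\Gamma\,\N\rho .
\end{equation}
The last term makes a correlation between $k$ spins relax at the rate $k\Gamma$, and we allow $\Gamma=0$. In solids the Hamiltonian $\mathsf{H}(t)$ depends on time through radio-frequency (RF) fields and Magic Angle Spinning (MAS). For $N$ spins $1/2$, the operator $\rho$ has $4^N-1$ components.

Giscard and Bonhomme \cite{GB}, building on \cite{GLTJ}, dealt with the time dependence using path-sums. These express the solution as a finite continued fraction on the graph of the state space, and they converge unconditionally. The authors solved all two-level systems in this way, as well as spin diffusion among 42 protons under MAS with one spin flipped. Their cost is $O(N^k)$ for $k$ flipped spins, and they left the exponential size of the state space as an open difficulty. A high-temperature state lies mostly in the sectors $k\simeq N/2$, where that difficulty is at its worst. Later developments of the method \cite{Lanczos,Biframe,Omega} accelerate or evaluate the expansions but do not bound the size of the many-body problem.

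In practice one discards most of the state space, either by limiting the number of correlated spins \cite{Kuprov,Dumez} or by dropping small coefficients \cite{SPD}. Polynomial costs have been proved for interaction graphs of bounded degree \cite{Wild}, and for circuits in which noise accompanies the gates \cite{Schuster,Angrisani}. The dipolar solid is harder for two reasons. First, nothing need damp its correlations on the time scale of an experiment. Second, its couplings decay as $1/r^3$ in three dimensions, so the sum of their moduli at one spin grows like $\log N$. Estimates that treat the pair terms one at a time inherit this divergence. Appendix~\ref{AppA} compares our results with the literature in more detail.

Here we prove that a path-sum of size linear in $N$ and polynomial in the inverse accuracy solves the dipolar problem. The argument has three ingredients: (i) a bound on the creation of correlations that involves only an operator norm of the coupling matrix, and so keeps the cancellations in the dipolar field; (ii) an interpolation between this bound and unitarity, which shows that $\rho$ is sparse at every time; and (iii) an error estimate for thresholding that requires sparsity of the exact solution only.

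We first recast Eq.~(\ref{Master}) as a problem of walks on a graph. We then give the general solution and show in what sense its size is optimal. The last part applies it to the dipolar Hamiltonian and explains how the graph is built. Complete proofs are in the appendices.

\section{Spin evolution and walks on product operators}
Consider the most general Hamiltonian with one- and two-spin terms,
\begin{equation}\label{HGen}
\mathsf{H}(t)=\frac12\sum_{i}\bm{h}_i(t)\cdot\bm{\sigma}_i+\frac12\sum_{i\neq j}\sum_{\alpha,\beta}\sJ^{\rm lab}_{i\alpha,j\beta}(t)\,\sigma_i^\alpha\sigma_j^\beta .
\end{equation}
Here $\sJ^{\rm lab}$ is a real symmetric $3N\times3N$ matrix with vanishing diagonal blocks. The fields $\bm{h}_i$ are locally integrable and the couplings are measurable in time. No smoothness or periodicity is assumed.

Each isolated spin is a two-level system, whose evolution is given in \cite{GB}. We work in the frame that follows these $N$ evolutions. The fields then disappear and the coupling matrix becomes $\sJ=\mathsf{R}^{T}\sJ^{\rm lab}\mathsf{R}$, where $\mathsf{R}(t)$ is block diagonal with $3\times 3$ rotations as blocks. Relaxation is unaffected.

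We write $\|\cdot\|_r$ both for the $\ell^r$ norm of a vector and for the induced norm of a matrix. Our only hypothesis on the couplings is that, for some fixed $1<q<2$,
\begin{equation}\label{Hyp}
\|\sJ(t)\|_q\leq\kappa\quad\text{at all times}.
\end{equation}
We take $\kappa\geq\Gamma$, enlarging it if needed. A rotation in three dimensions has $\ell^q$ norm at most $3^{1/q-1/2}$, so
\begin{equation}\label{Frame}
\|\sJ\|_q\leq3^{2/q-1}\|\sJ^{\rm lab}\|_q .
\end{equation}
Thus $\kappa$ can be chosen independently of the fields. Couplings with bounded absolute row sums satisfy Eq.~(\ref{Hyp}). We shall see that dipolar couplings do too.

Now expand $\rho=\sum_av_a\sigma_a$ over the product operators $\sigma_a=\bigotimes_i\sigma^{a_i}$, with $a_i\in\{0,x,y,z\}$ and $\sigma^0=\mathsf{Id}$. The support of $a$ is the set of spins with $a_i\neq0$. Its size $|a|$ is the \emph{order} of $a$, and $\N\sigma_a=|a|\sigma_a$. Errors are measured with $\|v\|_2^2=2^{-N}\operatorname{Tr}\rho^2$. Equation~(\ref{Master}) becomes
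\begin{equation}\label{ODE}
\dot v=\mathcal{L}(t)v,\qquad\mathcal{L}(t)=\sL[\sJ(t)]-\Gamma\N,
\end{equation}
where $\sL[\sJ]$ is real, antisymmetric and linear in $\sJ$. We regard $\mathcal{L}(t)$ as the adjacency matrix of a graph whose vertices are the product operators. Apart from self-loops, every edge changes the order by exactly one.

We assume that $\rho(0)$ is a real combination of $m$ product operators of orders between $1$ and $k_0$, normalised to $\|v(0)\|_2=1$. One polarised spin has $m=k_0=1$. A uniform magnetisation has $m=N$ and $k_0=1$.

\section{Many-body systems with time-dependent Hamiltonians}
\subsection{General solution}
Let $[0,T]$ be the time interval of interest, and define
\begin{equation}\label{Theta}
\theta=\max\Big\{\frac{e^{-10\kappa T}}{2},\frac{\Gamma}{20\kappa}\Big\},\quad
\frac1p=\frac{1-\theta}{2}+\frac{\theta}{q}.
\end{equation}
Note that $0<\theta\leq1/2$ and that $p<2$ does not depend on $N$. Unitarity controls the sum of the squares of the $v_a$, which does not prevent the state from spreading over all vertices. The following inequality does.

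\medskip\noindent\textbf{Result 1.} \emph{Under Eq.~(\ref{Hyp}), for $0\leq t\leq T$ and for both $r=p$ and $r=2$,}
\begin{equation}\label{Sparse}
\sum_ae^{r\theta|a|}\,|v_a(t)|^r\leq\sum_ae^{r|a|}\,|v_a(0)|^r .
\end{equation}

The proof is in Appendices~\ref{AppB} and \ref{AppC}. The case $r=2$ says that high orders carry exponentially little weight. On its own it would leave about $N^K$ vertices when orders up to $K$ are kept. The case $r=p$ says that almost all of these are negligible too.

For a set $\A$ of vertices, with projector $\sP_\A$, let $g$ be the solution of the restricted problem
\begin{equation}\label{Restricted}
\dot g=\sP_\A\mathcal{L}(t)\sP_\A\,g,\qquad g(0)=v(0).
\end{equation}
From now on $C$ denotes constants that depend only on $q$.

\medskip\noindent\textbf{Result 2.} \emph{Assume Eq.~(\ref{Hyp}), let $0<\eps\leq1/2$ and put $Z=e^{k_0}(2+\kappa T)/(\theta\eps)$. There is a set $\A$ of product operators, all of order at most $K$, with}
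\begin{equation}\label{Size}
K\leq\frac{C}{\theta}\log Z,\qquad|\A|\leq m\,Z^{C/\theta},
\end{equation}
\emph{such that $\|v(t)-g(t)\|_2\leq\eps$ for $0\leq t\leq T$. A deterministic algorithm finds $\A$, together with an explicit approximation of $v(t)$ to within $\eps$ on $[0,T]$, in $mZ^{C/\theta}$ operations, up to a logarithmic factor for sorting.}
\medskip

The algorithm and its access to the couplings are described in \S\ref{Method}, and the proof is in Appendix~\ref{AppD}. Two cases deserve to be written out. Whatever the value of $\Gamma$, including zero, the first term in $\theta$ gives
\begin{equation}\label{SizeClosed}
|\A|\leq m\,\big(e^{k_0}/\eps\big)^{Ce^{11\kappa T}}.
\end{equation}
If $\Gamma>0$, take $T=\Gamma^{-1}\log(2/\eps)$. After this time both $v$ and $g$ have norm at most $\eps/2$. A single graph with
\begin{equation}\label{SizeOpen}
|\A|\leq m\,\Big(\frac{e^{k_0}\kappa}{\Gamma\eps}\Big)^{C\kappa/\Gamma}
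\end{equation}
therefore serves for \emph{all} $t\geq0$. Neither bound involves $N$ except through $m$.

\subsection{Path-sum solution}
We use the product of \cite{GLTJ,GB},
\begin{equation*}
(f_1\ast f_2)(t',t)=\int_t^{t'}f_1(t',s)f_2(s,t)\,ds,
\end{equation*}
whose unit is $1_\ast=\delta(t'-t)$. A function $f(t)$ of one time stands for the kernel $f(t',t)=f(t')$.

Path-sums may be formed with whole vector spaces as vertices \cite{GB}. Let $V_k$ be the span of the elements of $\A$ of order $k$, and let $\mathsf{B}_k(t)$ be the block of $\sL[\sJ(t)]$ leading from $V_k$ to $V_{k+1}$. The coarse-grained graph is the path $V_1,\dots,V_K$. Its only simple cycles are the self-loops and the round trips between neighbours. The continued fraction thus has a single branch,
\begin{align}\label{CF}
\mathsf{G}_K&=\big(1_\ast+K\Gamma\big)^{\ast-1},\nonumber\\
\mathsf{G}_k&=\big(1_\ast+k\Gamma+\mathsf{B}_k^{T}\ast\mathsf{G}_{k+1}\ast\mathsf{B}_k\big)^{\ast-1}.
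\end{align}
For an initial magnetisation $(k_0=1)$, the component of $g$ of order $k$ is exactly
\begin{equation}\label{Sol}
g_k(t)=\int_0^t\big(\mathsf{G}_k\ast\mathsf{B}_{k-1}\ast\cdots\ast\mathsf{B}_1\ast\mathsf{G}_1\big)(s,0)\,ds\;v(0).
\end{equation}
By Result 2, Eqs.~(\ref{CF}) and (\ref{Sol}) give the full $N$-spin state to within $\eps$. At fixed $\kappa T$ the depth is $O(\log(1/\eps))$ and the blocks have total dimension $m\,\eps^{-O(1)}$. The restricted generator has norm at most $9\kappa K$ (Appendix~\ref{AppD}). Its Neumann series is therefore dominated by that of $\exp(9\kappa KT)$, and converges at a rate independent of $N$.

\subsection{Optimality}
The exponents in Eqs.~(\ref{SizeClosed}) and (\ref{SizeOpen}) grow quickly. Under Eq.~(\ref{Hyp}) alone, this is unavoidable.

\medskip\noindent\textbf{Result 3.} \emph{Let $n,d\geq0$ be integers with $d+2\leq\kappa T$ and $2^d\,\Gamma\leq\kappa$, and let $\eps=2^{-7\cdot2^n}$. There is a Hamiltonian obeying Eq.~(\ref{Hyp}) for every $q$, with the following property. Starting from one polarised spin, at some time $t\leq T$, every combination of product operators within $\eps$ of $\rho(t)$ has at least}
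\begin{equation}\label{Lower}
\tfrac34\,(1/\eps)^{2^d/7}
\end{equation}
\emph{terms.}
\medskip

For $\kappa T\geq2$, the best possible degree in $1/\eps$ thus lies between constant multiples of $\min\{2^{\kappa T},\kappa/\Gamma\}$ and of $\min\{e^{11\kappa T},\kappa/\Gamma\}$. The condition $q<2$ is needed as well. With a bound on $\|\sJ\|_2$ only, one polarised spin can require a number of terms proportional to $N$. Both statements are proved in Appendix~\ref{AppE}.

\section{Large spin systems in NMR}
\subsection{The dipolar solid}
Take $N$ like spins, any two of which remain at least a distance $r_0$ apart. Their high-field dipolar Hamiltonian is
\begin{align}\label{HII}
\mathsf{H}^{II}(t)&=\frac{\omega_D}{2}\sum_{i<j}\mathsf{D}_{ij}(t)\big(3I_{iz}I_{jz}-\bm{I}_i\cdot\bm{I}_j\big),\\
\mathsf{D}_{ij}&=r_0^3\,\frac{1-3\cos^2\vartheta_{ij}}{r_{ij}^3},\qquad\mathsf{D}_{ii}=0.\nonumber
\end{align}
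Here $\bm{I}=\bm{\sigma}/2$, $\omega_D$ is the dipolar coupling constant at distance $r_0$, and $\vartheta_{ij}(t)$ is the angle between the internuclear vector and the static field. We show in Appendix~\ref{AppF} that Eq.~(\ref{Hyp}) holds with
\begin{equation}\label{KappaDip}
q=3/2,\qquad\kappa=12\,\omega_D ,
\end{equation}
for every arrangement of the nuclei. No lattice is required and the shape of the sample plays no role. Since the bound holds at each instant, it covers MAS at any speed and methyl rotation. By Eq.~(\ref{Frame}) it also covers arbitrary chemical shifts and RF pulses. Results 1 and 2 apply to all these situations.

\subsection{Physical consequences}
The approximation concerns the whole operator $\rho(t)$, so one calculation yields many signals. In the following, $\omega_DT$ is fixed, or else $\omega_D/\Gamma$ is fixed and time is unrestricted.

\emph{Spin diffusion.} The polarisation $2^{-N}\operatorname{Tr}(\sigma_j^z\rho(t))$ transferred from $\rho(0)=\sigma_i^z$ is obtained to within $\eps$ at a cost $\eps^{-O(1)}$, however many spins surround the pair.

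\emph{Free induction decay.} For $\rho(0)=N^{-1/2}\sum_i\sigma_i^x$, the normalised signal is obtained to within $\eps$ at a cost $N\eps^{-O(1)}$, up to the sorting logarithm.

\emph{Multiple-quantum intensities.} These are squared norms of mutually orthogonal projections of $\rho(t)$, so the sum of all their errors is at most $\eps(2+\eps)$. Returning to the laboratory frame multiplies the number of terms by at most $3^K$, which only changes $C$.

\emph{Pure states.} An observable evolved backwards in time obeys an equation of the form (\ref{ODE}), with $\sJ(t)$ replaced by $-\sJ(T-t)$. Moreover, any operator $\mathsf{X}$ satisfies $\sum_s|\langle s|\mathsf{X}|s\rangle|^2\leq\operatorname{Tr}\mathsf{X}^\dagger\mathsf{X}$, where $s$ runs over the $2^N$ Zeeman product states. One calculation therefore gives $\langle\sigma_i^z(T)\rangle$ to within $\sqrt\eps$ for all but a fraction $\eps$ of these initial states. Most of them have about $N/2$ flipped spins, where the cost of \cite{GB} is exponential.

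\subsection{Setting up the path-sum: methodology}\label{Method}
The graph is found by letting the dynamics explore it. Divide $[0,T]$ at the times $t_n=n\Delta$, with $\Delta=T/M$, and put
\begin{equation*}
\hat\sJ_n=\int_{t_n}^{t_{n+1}}\sJ(t)\,dt .
\end{equation*}
Let $\mathsf{S}_n$ be $\hat\sJ_n$ with all entries of modulus at most $\nu\kappa\Delta$ erased. Let $\sP$ project on the orders up to $K$, and let $\mathcal{T}_\tau$ erase all coefficients of modulus at most $\tau$. Starting from $w_0=v(0)$, compute
\begin{align}\label{Algo}
w_{n+1}&=\mathcal{T}_\tau\big[(1+\mathsf{F}_n)w_n\big],\\
\mathsf{F}_n&=\sP\big(\sL[\mathsf{S}_n]-\Gamma\Delta\,\N\big)\sP .\nonumber
\end{align}
The set $\A$ consists of all product operators that occur in some $w_n$. This iteration is a version of sparse Pauli dynamics \cite{SPD}. Our contribution is the proof that it succeeds, with explicit parameters $K,M,\nu,\tau$ given in Appendix~\ref{AppD}. The grid is used to find $\A$ and the $w_n$, while time remains continuous in Eq.~(\ref{Sol}).

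An operation in Result 2 is an arithmetic operation, a comparison, or the retrieval of one nonzero entry from a given row of $\mathsf{S}_n$. Such an entry is a single integral involving two isolated spins. For a general $\sJ$, locating these entries costs at most a further factor $N$.

For Eq.~(\ref{HII}) there is no such factor. The entries of $\sJ$ are at most $\omega_D(r_0/r_{ij})^3/2$, so only spins that come within $r_0\nu^{-1/3}$ of each other matter. If each nucleus stays within $O(r_0)$ of a site fixed in the rotor, a cell list supplies the $O(1/\nu)$ candidates in each row.

\section{Conclusion}
The path-sum solution of \cite{GB} is finite but, for a many-spin system at high temperature, exponentially large. We have shown that a part of it of size linear in $N$ reproduces the entire state, and that this part can be found in polynomial time. The result covers the three-dimensional dipolar Hamiltonian under arbitrary RF driving and MAS, with or without relaxation.

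Its limits should be stated. The bounds are worst-case guarantees and their constants are too large to guide a practical choice of basis. They concern the Hilbert--Schmidt norm, so they say nothing about a prescribed, strongly polarised initial state. Result 3 uses designed couplings, and the dipolar solid itself may admit a smaller exponent. Finally, our estimates do not improve with the spinning speed $\omega_r$. Averaging suggests that $\omega_D$ could be replaced by a multiple of $\omega_D^2/\omega_r$ under fast MAS, but we have not proved this.

\appendix

\section{Remarks on the state-of-the-art}\label{AppA}
In NMR, the closest result is the error estimate of Karabanov \emph{et al.} \cite{Karabanov} for restriction to low orders. It replaces the couplings between successive orders by a single constant and treats the order as a continuous variable. The resulting space has dimension of order $(4N)^K$. The couplings between orders in fact grow with the order, as is familiar from the theory of operator growth \cite{Parker}. Equation~(\ref{Raise}) below accounts for this growth.

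Wild and Alhambra \cite{Wild} compute local expectation values at any fixed time in polynomial time, with an exponent that grows exponentially in time. They allow every product state, which we do not, but they need an interaction graph of bounded degree. Related cluster expansions treat normalised all-to-all models at constant accuracy \cite{Lutz}. Error bounds for truncation by order are given for sparse Hamiltonians in \cite{Facelli} and for open systems in \cite{FacelliOpen}. A very recent preprint \cite{LongRange} treats long-range Hamiltonians under a quantitative condition on the interactions. We have not compared that condition with Eq.~(\ref{Hyp}) in detail.

That summability to a power $p<2$ implies compressibility is classical \cite{DeVore}. For product operators this criterion is expressed through the operator stabilizer R\'enyi entropy \cite{Dowling,Shao,Wang}. The task of bounding this entropy along truncated trajectories of concrete systems is raised in \cite{Wang}. At $\Gamma=0$, Result 1 bounds the entropy of index $p/2$ of the exact state uniformly in $N$, and Eq.~(\ref{Thresh}) below shows that this is enough to control the truncated trajectory.

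Closest in method is the work of Angrisani, Puig, Teng and Holmes \cite{Angrisani}. They prove that norms of the Pauli coefficients do not increase under gates accompanied by noise, and deduce a deterministic sparse algorithm. Equation~(\ref{SizeOpen}) is a counterpart of their result for non-summable couplings. Equation~(\ref{SizeClosed}) needs no noise at all, because a decreasing exponential weight takes over its role. Such weights go back to Ovsyannikov \cite{Ovs}.

\section{Creation of correlations}\label{AppB}
Vectors are complex in this appendix and the next. This does not change the $\ell^r$ norm of a real matrix. Let $\sE$ be real and symmetric, with vanishing diagonal blocks.

The commutator of $\sigma_i^\alpha\sigma_j^\beta$ with $\sigma_a$ vanishes unless exactly one of the two factors anticommutes with $\sigma_a$. Say this is $\sigma_i^\alpha$. Then $a_i\notin\{0,\alpha\}$ and $a_j\in\{0,\beta\}$. If $a_j=\beta$, the order drops by one. If $a_j=0$, it rises by one, and
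\begin{equation*}
-i[\sigma_i^\alpha\sigma_j^\beta,\sigma_a]=2\sum_\gamma\epsilon_{\alpha a_i\gamma}\,\sigma_{a[i\to\gamma,\,j\to\beta]},
\end{equation*}
where $\epsilon$ is the Levi-Civita symbol and the bracket lists the letters replaced. By antisymmetry, $\sL[\sE]=\sL^+-(\sL^+)^T$, where $\sL^+$ raises the order. It annihilates the identity.

Let $v$ have pure order $k\geq1$. For each $c$ of order $k$, define $u^c\in\mathbb{C}^{3N}$ by
\begin{equation*}
u^c_{i\alpha}=\sum_\gamma\epsilon_{\alpha\gamma c_i}\,v_{c[i\to\gamma]}\quad\text{if }i\in\supp c,
\end{equation*}
and $u^c_{i\alpha}=0$ otherwise. Each $u^c$ has at most $2k$ nonzero entries. Each $v_a$ occurs, up to sign, exactly $2k$ times among all these entries, so $\sum_c\|u^c\|_r^r=2k\|v\|_r^r$. For $b$ of order $k+1$, the commutator above gives
\begin{equation*}
(\sL^+v)_b=2\sum_{j\in\supp b}\big(\sE\,u^{b[j\to0]}\big)_{j\,b_j}.
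\end{equation*}
Apply H\"older's inequality to these $k+1$ terms and sum over $b$. The pair $(b,j)$ is determined by $c=b[j\to0]$ and $(j,b_j)$, so
\begin{equation}\label{Core}
\|\sL^+v\|_r^r\leq2^r(k+1)^{r-1}\sum_c\|\sE u^c\|_r^r .
\end{equation}
Since $k+1\leq2k$, we obtain for every $1<r<\infty$
\begin{equation}\label{Raise}
\|\sL^+v\|_r\leq4k\,\|\sE\|_r\,\|v\|_r .
\end{equation}

Let $q'=q/(q-1)$. As $\sJ$ is symmetric, duality gives $\|\sJ\|_{q'}=\|\sJ\|_q\leq\kappa$, and the Riesz--Thorin theorem gives $\|\sJ\|_2\leq\kappa$. We apply Eq.~(\ref{Raise}) with $r=q,2,q'$ and transpose. It follows that \emph{both blocks of $\sL[\sJ]$ between orders $k$ and $k+1$ have norm at most $4k\kappa$, on $\ell^q$ and on $\ell^2$}.

We need one variant. Let $\varrho(\sE)$ be the largest Euclidean norm of a column of $\sE$. Then $\|\sE u^c\|_2\leq\varrho(\sE)\|u^c\|_1\leq\sqrt{2k}\,\varrho(\sE)\|u^c\|_2$, and Eq.~(\ref{Core}) yields
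\begin{equation}\label{RaiseTail}
\|\sL^+v\|_2\leq4k\sqrt{k+1}\,\varrho(\sE)\,\|v\|_2 .
\end{equation}

\section{Sparsity at all times}\label{AppC}
We prove Result 1. Freeze the time and fix $0\leq\mu\leq1$. For complex $\lambda$, consider
\begin{equation*}
\mathsf{Q}_\lambda=e^{\mu}\sL^+-e^{-\mu}(\sL^+)^T-\lambda\N .
\end{equation*}
We determine when $\exp(s\mathsf{Q}_\lambda)$ is a contraction for all $s\geq0$. On $\ell^r$ with $r>1$, this holds if and only if
\begin{equation*}
\Phi_r(z):=\re\sum_a|z_a|^{r-2}\,\bar z_a\,(\mathsf{Q}_\lambda z)_a\leq0
\end{equation*}
for all $z$. Indeed, $r\Phi_r(z)$ is the derivative of $\|z\|_r^r$ along the flow. Below, $y_k$ is the $\ell^r$ norm of the part of $z$ of order $k$.

\emph{The case $r=q$.} By H\"older's inequality and Appendix~\ref{AppB},
\begin{align*}
\Phi_q(z)\leq{}&4\kappa\sum_kk\big(e^\mu y_{k+1}^{q-1}y_k+e^{-\mu}y_k^{q-1}y_{k+1}\big)\\
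&-\re\lambda\sum_kk\,y_k^q .
\end{align*}
By Young's inequality, each of the two products is at most a convex combination of $y_k^q$ and $y_{k+1}^q$, with weights independent of $k$. Also $\sum_kk\,y_{k+1}^q\leq\sum_kk\,y_k^q$. Hence
\begin{equation}\label{Endq}
\Phi_q(z)\leq(8\kappa\cosh\mu-\re\lambda)\sum_kk\,y_k^q .
\end{equation}

\emph{The case $r=2$.} Here the raising and lowering terms nearly cancel:
\begin{align}\label{End2}
\Phi_2(z)&=2\sinh\mu\,\re\langle z,\sL^+z\rangle-\re\lambda\,\langle z,\N z\rangle\nonumber\\
&\leq(8\kappa\sinh\mu-\re\lambda)\sum_kk\,y_k^2 .
\end{align}

\emph{Interpolation.} We use Stein's theorem \cite{Stein} in the following form. Let a matrix $\mathsf{W}(\zeta)$ be holomorphic and bounded on the strip $0\leq\re\zeta\leq1$. If $\|\mathsf{W}\|_2\leq1$ on $\re\zeta=0$ and $\|\mathsf{W}\|_q\leq1$ on $\re\zeta=1$, then $\|\mathsf{W}(\theta)\|_p\leq1$, with $p$ as in Eq.~(\ref{Theta}).

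Take $\mathsf{W}(\zeta)=\exp(s\mathsf{Q}_{\lambda(\zeta)})$ with
\begin{equation*}
\lambda(\zeta)=\lambda_0+8\kappa(\sinh\mu+\zeta e^{-\mu}),\qquad\lambda_0\geq0 .
\end{equation*}
Equation~(\ref{End2}) gives $\|\mathsf{W}\|_2\leq1$ on the whole strip. Since $\sinh\mu+e^{-\mu}=\cosh\mu$, Eq.~(\ref{Endq}) gives $\|\mathsf{W}\|_q\leq1$ on $\re\zeta=1$. So $\mathsf{W}(\theta)$ is a contraction on $\ell^p$. As $8\sinh\mu\leq10\mu$ on $[0,1]$, we conclude that
\begin{equation}\label{Dissip}
\Phi_p\leq0\ \text{ and }\ \Phi_2\leq0\quad\text{if }\lambda\geq10\kappa(\mu+\theta).
\end{equation}

Now let time run, and put $z(t)=e^{\mu(t)\N}v(t)$. By Eq.~(\ref{ODE}), $\dot z=\mathsf{Q}_{\lambda}z$ with $\lambda=\Gamma-\dot\mu$. By Eq.~(\ref{Dissip}), $\|z\|_p$ and $\|z\|_2$ do not increase as long as $0\leq\mu\leq1$ and
\begin{equation*}
\Gamma-\dot\mu\geq10\kappa(\mu+\theta).
\end{equation*}
If $\theta=\Gamma/(20\kappa)$, the constant $\mu=\theta$ meets this condition. If $\theta=e^{-10\kappa T}/2$, so does $\mu(t)=(1+\theta)e^{-10\kappa t}-\theta$, which decreases from $1$ to $\theta+2\theta^2$ on $[0,T]$. In both cases $\theta\leq\mu(t)\leq1$ throughout, and Eq.~(\ref{Sparse}) follows.

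\section{Size and accuracy of the graph}\label{AppD}
We prove Result 2. Unlabelled norms are $\ell^2$ norms, and $\|v(t)\|\leq1$.

\subsection{Parameters}
Put $\eta=\theta(1/q-1/2)$ and choose, in this order,
\begin{gather*}
\Lambda=k_0+\log(6/\eps)+2\log(1+36\kappa T/\theta),\\
K=\lceil2\Lambda/\theta\rceil,\qquad X=9\kappa KT,\qquad Y=1+X,\\
\chi=\eps/(6Y^2),\qquad M=\lceil Y/\chi\rceil,\qquad x=X/M,\\
\nu^{1-q/2}=\chi/\sqrt K,\quad\delta^\eta=e^{-k_0}\chi/M,\quad\tau=\delta/\sqrt m .
\end{gather*}
Then $K\geq k_0$, $x\leq\chi$ and $Y\chi\leq1/12$. We have $\Lambda\leq C\log Z$, which gives the bound on $K$ in Eq.~(\ref{Size}). The numbers $K$, $Y$, $M$ and $1/\nu$ are at most $Z^C$, and $1/\delta\leq Z^{C/\theta}$.

By Appendix~\ref{AppB}, the raising and lowering parts of $\sL[\sJ]\sP$ each have norm at most $4\kappa K$. Since $\Gamma\leq\kappa$ and $\sL$ is antisymmetric,
\begin{equation}\label{GenNorm}
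\|\mathcal{L}\sP\|\leq9\kappa K,\qquad\|\sP\mathcal{L}\|\leq9\kappa K .
\end{equation}

\subsection{The three truncations}
\emph{High orders.} Result 1 with $r=2$ gives $\|(1-\sP)v(t)\|\leq e^{k_0-\theta K}$. We have
\begin{equation*}
Y\leq\Big(1+\frac{36\kappa T}{\theta}\Big)\Big(1+\frac{\theta K}{4}\Big)\leq\Big(1+\frac{36\kappa T}{\theta}\Big)e^{\theta K/4},
\end{equation*}
so that $e^{k_0-\theta K}/\chi\leq e^{\Lambda-\theta K/2}\leq1$. Therefore
\begin{equation}\label{Tail}
\|(1-\sP)v(t)\|\leq\chi .
\end{equation}

\emph{Weak couplings.} Each column of $\hat\sJ_n$ has $\ell^q$ norm at most $\kappa\Delta$. So $\mathsf{S}_n$, which is symmetric, has at most $\nu^{-q}$ nonzero entries per row, and $\varrho(\hat\sJ_n-\mathsf{S}_n)\leq\kappa\Delta\,\nu^{1-q/2}$. Equation~(\ref{RaiseTail}) and $x=9\kappa K\Delta$ then give
\begin{equation}\label{Weak}
\|\sP\,\sL[\hat\sJ_n-\mathsf{S}_n]\,\sP\|\leq8K^{3/2}\kappa\Delta\,\nu^{1-q/2}\leq x\chi .
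\end{equation}

\emph{Small coefficients.} Result 1 with $r=p$ and H\"older's inequality give $\|v(t)\|_p^p\leq e^{pk_0}m^{1-p/2}$. Consequently,
\begin{equation*}
\sum_a\min(\tau,|v_a|)^2\leq\tau^{2-p}\|v\|_p^p\leq e^{pk_0}\delta^{2-p}.
\end{equation*}
As $1-p/2=p\eta\geq\eta$ and $\delta\leq1$, this implies
\begin{equation}\label{Small}
\big\|\min(\tau,|v(t)|)\big\|\leq e^{k_0}\delta^\eta=\chi/M .
\end{equation}
For any two vectors $w$ and $y$ we also have
\begin{equation}\label{Thresh}
\|\mathcal{T}_\tau w-y\|\leq\|w-y\|+\big\|\min(\tau,|y|)\big\| .
\end{equation}
To see this, compare coordinates. If $w_a$ is kept, the error is $|w_a-y_a|$. If it is erased, the error is $|y_a|$, and $|y_a|\leq|w_a-y_a|+\tau$. In both cases the error is at most $|w_a-y_a|+\min(\tau,|y_a|)$.

\subsection{Propagation of the error}
Let $y=\sP v$. By Eq.~(\ref{GenNorm}), $\|\dot y\|\leq9\kappa K$. Integrate $\dot y=\sP\mathcal{L}\sP y+\sP\mathcal{L}(1-\sP)v$ over one step and use Eqs.~(\ref{Tail}) and (\ref{Weak}). This gives
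\begin{equation*}
\|y(t_{n+1})-(1+\mathsf{F}_n)y(t_n)\|\leq x^2/2+2x\chi .
\end{equation*}
The matrix $\mathsf{F}_n$ has norm at most $x+x\chi\leq2x$, and its symmetric part is negative semidefinite. Hence $\|1+\mathsf{F}_n\|\leq\sqrt{1+4x^2}\leq e^{2x^2}$.

Put $e_n=\|w_n-y(t_n)\|$, so that $e_0=0$. Since $|y_a|\leq|v_a|$, Eqs.~(\ref{Small}) and (\ref{Thresh}) yield
\begin{equation*}
e_{n+1}\leq e^{2x^2}e_n+x^2/2+2x\chi+\chi/M .
\end{equation*}
Summing at most $M$ steps, with $x\leq\chi$ and $X\chi\leq1/12$,
\begin{equation*}
e_n\leq e^{1/6}\big(\tfrac52X\chi+\chi\big)\leq3Y\chi .
\end{equation*}
For $t_n\leq t\leq t_{n+1}$ it follows that
\begin{equation}\label{Explicit}
\|v(t)-w_n\|\leq\chi+x+e_n\leq5Y\chi\leq\eps .
\end{equation}
The $w_n$ are thus the explicit approximation announced.

Every $w_n$ is supported on $\A$, so Eq.~(\ref{Explicit}) also gives $\|(1-\sP_\A)v(t)\|\leq5Y\chi$. The difference $\sP_\A v-g$ starts at zero and obeys Eq.~(\ref{Restricted}) with the source term $\sP_\A\mathcal{L}(1-\sP_\A)v$. The flow of Eq.~(\ref{Restricted}) is a contraction, and $\|\sP_\A\mathcal{L}\|\leq9\kappa K$. Therefore $\|\sP_\A v-g\|\leq5XY\chi$, and
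\begin{equation*}
\|v(t)-g(t)\|\leq5Y^2\chi\leq\eps .
\end{equation*}

\subsection{Cost}
For $n\geq1$ we have $\|w_n\|\leq1+e_n\leq2$, and all nonzero coefficients of $w_n$ exceed $\tau$ in modulus. There are thus at most $4/\tau^2=4m/\delta^2$ of them, so
\begin{equation*}
|\A|\leq m+4Mm/\delta^2\leq mZ^{C/\theta}.
\end{equation*}
Store each product operator as a list of at most $K$ spins and letters. A pair term acts on it only if it touches its support. Applying $\mathsf{F}_n$ to it therefore involves at most $3K$ rows of $\mathsf{S}_n$, that is, at most $3K\nu^{-q}$ entries. Each entry produces at most one new list, in $O(K)$ operations. Equal lists are merged by sorting. Summing over the $M$ steps gives the cost stated in Result 2.

\section{Lower bounds}\label{AppE}
To prove Result 3, label the spins $0,1,\dots,2^{n+d+1}-1$, take no fields, and start from $\sigma_0^x$. The Hamiltonian has stages $\ell=1,\dots,n+d+1$. During stage $\ell$,
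\begin{equation*}
\mathsf{H}=\kappa\sum_{0\leq i<2^{\ell-1}}\sigma_i^z\,\sigma^x_{i+2^{\ell-1}} .
\end{equation*}
Each spin has at most one partner, so $\|\sJ\|_q=\kappa$ for all $q$, and the evolution factorises over pairs.

Consider a pair whose first spin carries the letter $x$ or $y$ and whose second spin carries the identity. The pair either stays as it is, or \emph{branches}: the first letter switches between $x$ and $y$, and the second becomes $x$. Up to sign, the two amplitudes $f_0$ and $f_1$ obey
\begin{equation*}
\dot f_0=-\Gamma f_0-2\kappa f_1,\qquad\dot f_1=2\kappa f_0-2\Gamma f_1 .
\end{equation*}
Let $\Omega=(4\kappa^2-\Gamma^2/4)^{1/2}\geq\sqrt{15}\,\kappa/2$. After a time $\phi/\Omega$,
\begin{align*}
f_0&=e^{-3\Gamma\phi/2\Omega}\big(\cos\phi+\tfrac{\Gamma}{2\Omega}\sin\phi\big),\\
f_1&=e^{-3\Gamma\phi/2\Omega}\,\tfrac{2\kappa}{\Omega}\sin\phi .
\end{align*}
For $0\leq\phi\leq\pi/2$, these are at least $e^{-1.22\,\Gamma/\kappa}$ times $\cos\phi$ and $\sin\phi$, respectively. By induction, before stage $\ell$ all terms of $\rho$ have letters $x$ or $y$ and involve only spins $i<2^{\ell-1}$. The final support records every branching, so different histories do not interfere.

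Choose the angles
\begin{equation*}
\phi_\ell=\begin{cases}\arcsin2^{-(n-\ell+1)},&\ell\leq n,\\ \pi/2,&n<\ell\leq n+d,\\ \pi/4,&\ell=n+d+1.\end{cases}
\end{equation*}
The total duration is at most $\pi(d+3/2)/(2\Omega)\leq(d+2)/\kappa\leq T$.

Follow the histories in which every pair branches at every stage but the last. The last stage has $W=2^{n+d}$ pairs, so there are $2^W$ such histories. Their amplitudes contain three kinds of factors. The sines of the first $n$ stages multiply to at least $2^{-2\cdot2^n}$, because $\sum_{j\geq1}j2^{-j}=2$. The last stage contributes $2^{-W/2}$. Fewer than $2W$ pairs are involved in all, and $2^d\,\Gamma\leq\kappa$, so the damping is at least $e^{-2.44\cdot2^n}\geq2^{-4\cdot2^n}$.

We have found $2^W$ product operators whose coefficients have modulus at least $2^{-6\cdot2^n}2^{-W/2}$. Omitting more than a quarter of them causes an error larger than $2^{-6\cdot2^n}/2\geq\eps$. Since $2^W=(1/\eps)^{2^d/7}$, Eq.~(\ref{Lower}) follows. The supports of these operators are distinct, so the bound survives any rotation of the individual spins.

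To see that $q=2$ is not enough, take $\Gamma=0$ and
\begin{equation*}
\mathsf{H}=\frac{\kappa}{\sqrt{N-1}}\,\sigma_0^z\sum_{j=1}^{N-1}\sigma_j^z,
\end{equation*}
for which $\|\sJ\|_2=\kappa$. Start from $\sigma_0^x$ and put $\phi=2\kappa t/\sqrt{N-1}$. The coefficient of $\sigma_0^x$ is $\cos^{N-1}\phi$, which tends to $e^{-2\kappa^2t^2}$ as $N\to\infty$. Every other coefficient contains a factor $\sin\phi=O(N^{-1/2})$. Keeping $o(N)$ terms thus leaves a squared error of at least $1-e^{-4\kappa^2t^2}-o(1)$.

\section{Norm of the dipolar coupling matrix}\label{AppF}
We replace point dipoles by uniformly magnetised balls, a device due to Onsager \cite{Onsager}. The kernel $\psi(\bm{r})=(1-3r_3^2/|\bm{r}|^2)/|\bm{r}|^3$ equals $-\partial_3^2|\bm{r}|^{-1}$ away from the origin, where it is therefore harmonic. The principal value convolution $\Psi$ with this kernel has the Fourier multiplier
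\begin{equation*}
\frac{4\pi}{3}\,\frac{(\xi_3^2-\xi_1^2)+(\xi_3^2-\xi_2^2)}{|\bm\xi|^2}.
\end{equation*}
The multiplier $(\xi_j^2-\xi_k^2)/|\bm\xi|^2$ has norm at most $\max(q,q')-1$ on $L^q(\mathbb{R}^3)$ \cite{BMH}. For $q=3/2$ this gives $\|\Psi\|_{L^q\to L^q}\leq16\pi/3$.

Let $\mathbf{1}_i$ be the indicator function of the open ball of radius $r_0/2$ centred at the position $\bm{r}_i$ of nucleus $i$. These balls are disjoint and have volume $V=\pi r_0^3/6$. For $i\neq j$, the mean value property, used once in each ball, gives
\begin{equation*}
\langle\mathbf{1}_i,\Psi\mathbf{1}_j\rangle=V^2\psi(\bm{r}_i-\bm{r}_j)=V^2r_0^{-3}\,\mathsf{D}_{ij}.
\end{equation*}
For $i=j$ the left side vanishes, because the multiplier has zero mean on spheres. So for any $u,u'\in\mathbb{C}^N$,
\begin{align*}
V^2r_0^{-3}\,|\langle u',\mathsf{D}u\rangle|&=\Big|\Big\langle\sum_iu'_i\mathbf{1}_i,\Psi\sum_ju_j\mathbf{1}_j\Big\rangle\Big|\\
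&\leq\frac{16\pi}{3}\,V\,\|u'\|_{q'}\|u\|_q .
\end{align*}
That is, $\|\mathsf{D}\|_{3/2}\leq32$.

Equation~(\ref{HII}) corresponds to $\sJ^{\rm lab}=(\omega_D/8)\,\mathsf{D}\otimes\operatorname{diag}(-1,-1,2)$, whence $\|\sJ^{\rm lab}\|_{3/2}\leq8\omega_D$. Equation~(\ref{Frame}) finally gives $\|\sJ\|_{3/2}\leq3^{1/3}\cdot8\omega_D<12\omega_D$, which is Eq.~(\ref{KappaDip}).

\end{document}
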